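\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\F{\mathcal F}
\newcommand\aideal{\mathfrak a}
\newcommand\bid{\mathfrak b}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\im}{im}

\title{Phylogenetic ideals for the general Markov model\\ by orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distributions produced by the general Markov model on a tree
satisfy polynomial equations known as phylogenetic invariants. Allman
and Rhodes proved that for 2 states and a binary tree, the ideal of
invariants is generated by the $3\times3$ minors of the edge
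flattenings. We give a short proof, based on an inner product on
polynomials and the choice of a tensor of least total rank. It uses no
representation theory or invariant theory, and does not assume that
the minors of a single matrix generate a radical ideal. A second use
of the same argument reduces the $\kappa$-state model on any tree to
models on star trees, both set-theoretically and ideal-theoretically.
\end{abstract}

\section{Introduction}

Aligned DNA sequences from a collection of living species, or
\emph{taxa}, carry information about the tree along which those
species evolved. In the general Markov model, a site in a sequence has
one of $\kappa$ states, and changes along each edge of the tree
according to an arbitrary transition matrix. Only the states at the
leaves are seen. Their joint distribution is a polynomial function of
the unknown parameters, and so obeys polynomial equations that depend
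on the tree alone. Cavender and Felsenstein \cite{CF} and Lake
\cite{Lake} introduced such equations, the \emph{phylogenetic
invariants}, as a way of telling trees apart.

\smallskip

Pachter and Sturmfels \cite{PS} conjectured a description of all
invariants for $\kappa=2$ and binary trees, and Allman and Rhodes
\cite{AR} proved it: the ideal is generated by the $3\times3$ minors
of the matrices obtained by `flattening' the joint distribution along
the edges. Our purpose is to give a simpler proof of this result,
which appears as Theorem \ref{thm:main} in Section \ref{sec:flat}.

As an illustration, take the 6-taxon tree in which the three pairs
$\{a_1,a_2\}$, $\{a_3,a_4\}$, $\{a_5,a_6\}$ branch from a central
vertex. Each pair gives an arrangement of the 64 joint probabilities
in a $4\times16$ matrix, with rows indexed by the states of that pair.
It is easy to see that all three matrices have rank at most 2, and not
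much harder to see that these rank conditions cut out the closure of
the model as a set. The substance of the theorem is that the three
families of minors together generate a \emph{radical} ideal.

\smallskip

We know of two earlier proofs. That of \cite{AR} removes a pair of
leaves at a time, and at each step decomposes the ideal into
irreducible representations of $GL(4,\C)$. Draisma and Kuttler
\cite{DK} gave a more conceptual proof, which applies to any $\kappa$
and also to equivariant models. They compute the ideal of a product of
two schemes of matrices, using the Reynolds operator and the First
Fundamental Theorem of invariant theory, and then apply this
recursively. To arrive at minors, both proofs also quote the Second
Fundamental Theorem, that the minors of a given size of one generic
matrix generate a prime ideal. The recent determination of the ideals
of tree tensor network varieties in \cite{HCSS} is in turn deduced
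from \cite{DK}.

The proof given here needs none of these tools, and treats all edges
at once. It is enough to show that a non-zero form $f$ which is
\emph{orthogonal} to the ideal of minors cannot vanish at all the
common zeros of the minors. To find a zero of the minors at which $f$
does not vanish, choose a tensor $P$ with $f(P)\ne0$ for which the sum
of the ranks of the flattenings is least. If one of those ranks were
too large, minimality would make a determinant divide a non-zero
restriction of $f$, and orthogonality forbids this. The complete
argument is the proof of Proposition \ref{prop:key}. Beyond linear
algebra, it uses only that a polynomial vanishing on all singular
square matrices is divisible by the determinant.

\smallskip

A second main result of \cite{AR} constructs set-theoretic equations
for any tree and any $\kappa$ from equations for star trees. The
ideal-theoretic version was conjectured there and proved in \cite{DK}.
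In Theorem \ref{thm:any} we recover both, by repeating at a vertex the
argument just described for an edge.

Several ingredients are borrowed. The parameterizations in Lemmas
\ref{lem:psi} and \ref{lem:net} are known from \cite{AR,DK} and from
the theory of hierarchical tensor formats \cite{HK}, and Lemma
\ref{lem:222} is classical. We include their short proofs. The inner
product, and its use to complement an ideal, go back to Fischer
\cite{Fischer}. Restricting a polynomial to a smaller matrix space and
then pulling it back is a device of \cite[Lemma 12]{AR}. What we
believe to be new is the combination of orthogonality with a tensor of
least total rank.

\medskip

Sections \ref{sec:model} and \ref{sec:flat} define the model and its
flattenings, and Section \ref{sec:net} describes both in terms of
tensors placed at the vertices. Section \ref{sec:orth} contains the
central argument. It is applied to arbitrary $\kappa$ in Section
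\ref{sec:any}, and to Theorem \ref{thm:main} in Section
\ref{sec:two}. These last two sections are independent of each other.

\section{The phylogenetic ideal and a reparameterization}
\label{sec:model}

Let $T$ be a tree whose leaves are the taxa $a_1,\dots,a_n$, and whose
internal vertices $v$ have valency $m(v)\ge3$. It is \emph{binary} if
every $m(v)$ is 3. We assume $n\ge3$, since for two taxa every
distribution arises from the model and there is nothing to prove.
Write $[\kappa]=\{1,\dots,\kappa\}$, and let $I(X)$ denote the ideal
of all complex polynomials vanishing on a set $X$.

Fix a vertex $r$ as root, and direct each edge $e$ away from it, from
$s(e)$ to $t(e)$. A probability vector $\pi$ on $[\kappa]$ and a
$\kappa\times\kappa$ Markov matrix $M_e$ for each edge determine the
\emph{model distribution} $P\in(\C^\kappa)^{\otimes n}$,
\begin{equation}\label{eq:model}
P(i_1,\dots,i_n)=\sum_b \pi(b_r)\prod_e M_e(b_{s(e)},b_{t(e)}).
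\end{equation}
Here $b$ runs over the assignments of states in $[\kappa]$ to the
vertices that give each leaf $a_k$ the state $i_k$.

The \emph{phylogenetic variety} $V(T)\subseteq\PP^{\kappa^n-1}$ is the
Zariski closure of the model distributions. Its homogeneous ideal
$\aideal_T$, the \emph{phylogenetic ideal}, is generated by the forms
vanishing on them. To obtain the inhomogeneous invariants as well, one
adjoins the relation that the entries of $P$ sum to 1.

For a tuple $M=(M_e)$ of arbitrary complex $\kappa\times\kappa$
matrices, let $\psi(M)$ be the tensor defined by (\ref{eq:model})
without the factor $\pi(b_r)$. Reversing an edge amounts to
transposing its matrix, so the image of $\psi$ does not depend on $r$.

\begin{lem}\label{lem:psi}
$\aideal_T=I(\im\psi)$.
\end{lem}

\begin{proof}
Since $\im\psi$ is closed under scaling, both ideals are homogeneous.
Every model distribution lies in $\im\psi$, as $\diag(\pi)$ can be
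absorbed into the matrix on one edge leaving $r$.

Conversely, suppose all $M_e$ have positive entries. Visit the
vertices, children before parents, and at $v$ divide each row of each
outgoing matrix by its sum. The factors removed depend only on $b_v$.
If $v\ne r$, absorb them into the columns of the incoming matrix. At
$r$ they form a positive multiple of a probability vector. Thus
$\psi(M)$ is a multiple of a model distribution. So for a form
$f\in\aideal_T$, the polynomial $f\circ\psi$ vanishes on all positive
$M$, and hence identically.
\end{proof}

\section{Flattenings and edge invariants}\label{sec:flat}

Deleting an edge $e$ divides the taxa into two sets, the \emph{sides}
of $e$. The \emph{flattening} $\Flat_e(P)$ of a tensor
$P\in(\C^\kappa)^{\otimes n}$ is the matrix of its entries, with rows
indexed by the joint states on one side and columns by those on the
other. We write $\rank_e(P)$ for its rank.

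Let $\F_{edge}(T)$ consist of the $(\kappa+1)\times(\kappa+1)$ minors
of all edge flattenings of a tensor of indeterminates. These generate
a homogeneous ideal $\bid_{edge}$, whose zero set is
$$X_T=\{P \mid \rank_e(P)\le\kappa \text{ for every edge } e\}.$$
The theorem of Allman and Rhodes, whose proof we complete in Section
\ref{sec:two}, is the following.

\begin{thm}\label{thm:main}
If $\kappa=2$ and $T$ is a binary tree on any number of taxa, then
$\F_{edge}(T)$ generates $\aideal_T$.
\end{thm}

Suppose we \emph{act on} a set $S$ of taxa, meaning that we apply a
linear map to the factor $\bigotimes_{a\in S}\C^\kappa$ and the
identity to the remaining factors. If $S$ lies in one side of an edge,
the flattening on that edge is merely multiplied by a matrix. Hence
\begin{equation}\label{eq:mono}
\text{acting within one side of an edge cannot raise the rank on that
edge.}
\end{equation}

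Now let $P\ne0$ and $\rho=\rank_e(P)$. A \emph{rank factorization} is
an expression $\Flat_e(P)=BC$ in which $B$ has $\rho$ columns and $C$
has $\rho$ rows. Then $B$ has a left inverse $B'$, and $C$ has a right
inverse $C'$. The next lemma lets us lower the rank on one edge
without raising it on any other.

\begin{lem}\label{lem:insert}
Let $\Flat_e(P)=BC$ be a rank factorization. For a $\rho\times\rho$
matrix $Z$, define $P_Z$ by $\Flat_e(P_Z)=BZC$. Then
$\rank_{e'}(P_Z)\le\rank_{e'}(P)$ for every edge $e'$.
\end{lem}

\begin{proof}
Since
$$BZC=(BZB')\,\Flat_e(P)=\Flat_e(P)\,(C'ZC),$$
we can obtain $P_Z$ from $P$ by acting on whichever side of $e$ we
like. As $T$ is a tree, some side of $e$ lies within a side of $e'$,
and (\ref{eq:mono}) applies.
\end{proof}

\section{Tensors at the vertices of a tree}\label{sec:net}

A \emph{network} $R$ on $T$ assigns to each internal vertex $v$ a
tensor $R_v\in(\C^\kappa)^{\otimes m(v)}$, with one index for each
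edge at $v$. Its \emph{contraction} is the tensor
\begin{equation}\label{eq:net}
N(R)(i_1,\dots,i_n)=\sum_j\prod_v R_v\bigl((j_e)_{e\ni v}\bigr),
\end{equation}
where $j$ runs over the assignments of states to the edges that give
the edge at $a_k$ the state $i_k$. Let
$W_m\subseteq(\C^\kappa)^{\otimes m}$ be the set of sums of $\kappa$
decomposable tensors $u_1\otimes\dots\otimes u_m$. This is $\im\psi$
for the star tree with $m$ leaves.

\begin{lem}\label{lem:net}
\textup{(i)} $X_T$ is the set of contractions of all networks.

\textup{(ii)} $\im\psi$ is the set of contractions of those networks
with $R_v\in W_{m(v)}$ for every $v$.
\end{lem}

\begin{proof}
(i) Grouping the terms of (\ref{eq:net}) by the value of $j_e$ writes
$\Flat_e(N(R))$ as a sum of $\kappa$ matrices of rank at most 1. So
$N(R)\in X_T$.

For the converse, let $0\ne P\in X_T$. If $T$ is a star, take $R_v=P$.
Otherwise cut an internal edge $e$ at its midpoint, giving smaller
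trees $T'$ and $T''$ with one new leaf each. With rows indexed by the
side in $T'$, a rank factorization gives
$$\Flat_e(P)=BC,\qquad B=\Flat_e(P)\,C',\qquad C=B'\,\Flat_e(P).$$
These equations persist when we pad $B,C'$ with zeros to have $\kappa$
columns, and $C,B'$ to have $\kappa$ rows. Then $B$ and $C$ are
tensors on the leaves of $T'$ and $T''$, and (\ref{eq:mono}) shows
$B\in X_{T'}$ and $C\in X_{T''}$. By induction both are contractions
of networks, and the two networks together contract to $P$.

(ii) The condition $R_v\in W_{m(v)}$ says that
$$R_v\bigl((j_e)_{e\ni v}\bigr)=\sum_{b_v\in[\kappa]}\
\prod_{e\ni v}A_{v,e}(b_v,j_e)$$
for some $\kappa\times\kappa$ matrices $A_{v,e}$. Root $T$ at an
internal vertex, substitute in (\ref{eq:net}), and sum over $j$. The
result is $\psi(M)$, where $M_e=A_{v,e}A_{w,e}^{\mathsf T}$ for an
internal edge from $v$ to $w$, and $M_e=A_{v,e}$ for an edge from $v$
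to a leaf. Every tuple $M$ has this form.
\end{proof}

\section{Orthogonality and the ideal of edge invariants}
\label{sec:orth}

All spaces of vectors, matrices and tensors carry their standard
Hermitian inner products, and $L^*$ denotes the adjoint of a linear
map $L$. A form of degree $d$ can be written uniquely as
$f(x)=\sum F(i_1,\dots,i_d)\,x_{i_1}\cdots x_{i_d}$ with $F$ a
symmetric tensor. Define $\langle f,g\rangle$ to be the inner product
of the symmetric tensors of $f$ and $g$. Composing with $L$ applies
$(L^{\mathsf T})^{\otimes d}$ to the symmetric tensor, and the adjoint
of this operator is $((L^*)^{\mathsf T})^{\otimes d}$. Therefore
$$\langle f\circ L,\,g\rangle=\langle f,\,g\circ L^*\rangle.$$

For a homogeneous ideal $\bid$, write $f\perp\bid$ if the form $f$ is
orthogonal to all forms of the same degree in $\bid$. Any homogeneous
ideal strictly containing $\bid$ contains a non-zero form
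$f\perp\bid$, as one sees in a degree where the two ideals differ.

\begin{lem}\label{lem:orth}
Suppose $f\perp\bid$, and $g=f\circ L$ with $L$ linear. If
$g\circ L^*\in\bid$, then $g=0$.
\end{lem}

\begin{proof}
$\langle g,g\rangle=\langle f\circ L,g\rangle
=\langle f,g\circ L^*\rangle=0$.
\end{proof}

\begin{prop}\label{prop:key}
A non-zero form $f\perp\bid_{edge}$ is non-zero at some point of
$X_T$. Consequently $I(X_T)=\bid_{edge}$.
\end{prop}

\begin{proof}
Among all tensors $P$ with $f(P)\ne0$, choose one minimizing
$\sum_e\rank_e(P)$. We claim $P\in X_T$.

Suppose instead that $\rho=\rank_e(P)>\kappa$ for some $e$. In the
notation of Lemma \ref{lem:insert}, let $L(Z)=P_Z$, and let
$g=f\circ L$, a form on $\rho\times\rho$ matrices. Its value at the
identity is $f(P)$, so $g\ne0$. If $Z$ is singular, then $P_Z$ has
smaller rank than $P$ on $e$, and by Lemma \ref{lem:insert} no larger
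rank on any edge. So $g(Z)=0$ by minimality. Since the determinant is
irreducible, the Nullstellensatz shows that $\det Z$ divides $g(Z)$.

The adjoint of $L$ is $L^*(Q)=B^*\Flat_e(Q)\,C^*$. Thus $g\circ L^*$
is a multiple of
$$\det\bigl(B^*\Flat_e(Q)\,C^*\bigr).$$
By the Cauchy--Binet formula this is a linear combination of
$\rho\times\rho$ minors of $\Flat_e(Q)$. These lie in $\bid_{edge}$ by
Laplace expansion, since $\rho\ge\kappa+1$. Lemma \ref{lem:orth} now
gives $g=0$, a contradiction.

Finally, $I(X_T)$ is a homogeneous ideal containing $\bid_{edge}$ and
no non-zero form orthogonal to it, so the two are equal.
\end{proof}

\begin{rem}
The proofs of Lemma \ref{lem:insert} and Proposition \ref{prop:key}
are unchanged if $T$ is any tree, each leaf has its own number of
states, and each edge has its own bound on the rank. They therefore
also prove the theorem of \cite{HCSS} that minors of flattenings
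generate the ideal of a tree tensor network variety. The case of a
single edge is the Second Fundamental Theorem over $\C$.
\end{rem}

\section{The phylogenetic ideal and variety: arbitrary $\kappa$}
\label{sec:any}

An internal vertex $v$ of valency $m$ divides the taxa into $m$
groups, of sizes $n_1,\dots,n_m$. Grouping the indices of $P$ in the
same way gives a $\kappa^{n_1}\times\dots\times\kappa^{n_m}$ tensor
$\Flat_v(P)$. For a network $R$, contracting the branches at $v$
separately yields
\begin{equation}\label{eq:branch}
\Flat_v(N(R))=(B_1\otimes\dots\otimes B_m)\,R_v,
\end{equation}
where $B_i$ is a $\kappa^{n_i}\times\kappa$ matrix not depending on
$R_v$. (For a branch consisting of one leaf, $B_i$ is the identity.)

Suppose that for each valency $m$ occurring in $T$ we are given a set
$\F_m$ of polynomials on $(\C^\kappa)^{\otimes m}$. Following
\cite{AR}, for each internal vertex $v$ and each $h\in\F_{m}$, where
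$m=m(v)$, form
\begin{equation}\label{eq:vertex}
h\bigl((Z_1\otimes\dots\otimes Z_m)\Flat_v(P)\bigr),
\end{equation}
with $Z_i$ a $\kappa\times\kappa^{n_i}$ matrix of indeterminates.
Expand this in the entries of the $Z_i$. Let $\F(T)$ consist of all
the resulting coefficients, which are polynomials in $P$, together
with $\F_{edge}(T)$.

The coefficients of (\ref{eq:vertex}) span the same space as its
specializations at numerical $Z_i$, because a linear functional kills
all of the former exactly when it kills all of the latter. We may
therefore use the specializations in their place.

\begin{thm}\label{thm:any}
Let $\kappa$ and $T$ be arbitrary.

\textup{(i)} If each $\F_m$ generates $I(W_m)$, then $\F(T)$ generates
$\aideal_T$.

\textup{(ii)} If each $\F_m$ has zero set $\overline{W_m}$, then
$\F(T)$ defines $V(T)$ set-theoretically.
\end{thm}

\begin{proof}
(i) The ideal $\bid$ generated by $\F(T)$ is also generated by
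$\F_{edge}(T)$ and the polynomials (\ref{eq:vertex}) with $Z_i$
numerical and $h$ any form in $I(W_m)$. In particular it is
homogeneous. The map $Z_1B_1\otimes\dots\otimes Z_mB_m$ sends $W_m$
into itself, so by (\ref{eq:branch}) and Lemma \ref{lem:net} these
generators vanish on $\im\psi$. Thus $\bid\subseteq\aideal_T$, by
Lemma \ref{lem:psi}.

If the inclusion is strict, take a non-zero form $f\in\aideal_T$ with
$f\perp\bid$. By Proposition \ref{prop:key} and Lemma
\ref{lem:net}(i), some network $R$ has $f(N(R))\ne0$. Choose one with
the fewest vertices $v$ at which $R_v\notin W_{m(v)}$. Since $f$
vanishes on $\im\psi$, Lemma \ref{lem:net}(ii) shows there is at least
one such $v$.

Let $L(Y)$ be the contraction of $R$ with $R_v$ replaced by $Y$, and
let $g=f\circ L$. Then $g(R_v)\ne0$, while $g$ vanishes on $W_{m(v)}$
by minimality. By (\ref{eq:branch}), $g\circ L^*$ is the polynomial
(\ref{eq:vertex}) with $h=g$ and $Z_i=B_i^*$. So it lies in $\bid$,
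and Lemma \ref{lem:orth} gives the contradiction $g=0$.

(ii) A tensor $P$ is a zero of $\F(T)$ exactly when $P\in X_T$ and
every $(Z_1\otimes\dots\otimes Z_m)\Flat_v(P)$ is a zero of $\F_m$.
This condition involves only the zero sets of the $\F_m$. We may thus
replace each $\F_m$ by generators of $I(W_m)$, and apply (i).
\end{proof}

Let $\aideal_v$ be the ideal of the set of those $P$ for which
$\Flat_v(P)$ is a sum of $\kappa$ decomposable tensors. Each generator
in (i) lies in some $\aideal_v$, and $\aideal_v\subseteq\aideal_T$ by
(\ref{eq:branch}). Hence $\aideal_T=\sum_v\aideal_v$, which is the
form in which the result was conjectured in \cite{AR} and proved in
\cite{DK}.

\section{The phylogenetic ideal: two states on a binary tree}
\label{sec:two}

When $\kappa=2$, a trivalent vertex imposes no condition, for the
following reason.

\begin{lem}\label{lem:222}
For $\kappa=2$, the set $W_3$ is dense in $(\C^2)^{\otimes3}$.
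\end{lem}

\begin{proof}
View a tensor as a pair of $2\times2$ slices $S_1,S_2$. On a dense
set, $S_1$ is invertible and
$S_2S_1^{-1}=U\diag(\lambda_1,\lambda_2)U^{-1}$ for some invertible
$U$. Let $u_k$ be the columns of $U$, and $w_k$ the rows of
$U^{-1}S_1$. Then $S_1=\sum_k u_kw_k$ and
$S_2=\sum_k\lambda_ku_kw_k$, so the tensor is
$\sum_{k=1}^2u_k\otimes w_k\otimes(1,\lambda_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every internal vertex of $T$ is trivalent, and contraction is
continuous. So Lemmas \ref{lem:net} and \ref{lem:222} show that
$\im\psi$ is a dense subset of $X_T$. By Lemma \ref{lem:psi} and
Proposition \ref{prop:key},
\[
\aideal_T=I(\im\psi)=I(X_T)=\bid_{edge}.\qedhere
\]
\end{proof}

\end{document}
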